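\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\mathsf{T}}

\title{Theta functions and products of transitive spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear space of complex $n\times n$ matrices is transitive if it maps every nonzero vector onto $\CC^n$. For every $n$ we construct explicit transitive spaces $L_1,L_2,\dots$ such that the span of $L_k\cdots L_1$ has dimension at most $4k^2n$. Thus at least $\sqrt n/2$ transitive factors may be needed to span the full matrix algebra. The case $k=2$ determines, up to an absolute constant, how far the minimum output rank of quantum channels can be from multiplicative. Two channels of minimum output rank $n$ can have a tensor product of minimum output rank at most $16n$, and this rank is never less than $n$.
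\end{abstract}

\section{Introduction}\label{sec:intro}

A space of matrices that can send any nonzero vector to any other vector leaves no subspace even approximately invariant. One might therefore expect a product of a few such spaces to fill the whole matrix algebra. In this work we show that the dimension of such a product can stay linear in the order of the matrices and grow only quadratically with the number of factors. The examples come from theta functions in two variables. We begin with the two problems to which they apply.

Let $M_n=M_n(\CC)$. For subspaces $L,L'\subseteq M_n$ we write $LL'$ for the linear span of all products $AA'$ with $A\in L$ and $A'\in L'$.

\begin{Definition}
A subspace $L\subseteq M_n$ is {\em transitive} if $Lv=\CC^n$ for every nonzero $v\in\CC^n$. By $\kappa(n)$ we denote the least $k$ such that every product of $k$ transitive subspaces of $M_n$ equals $M_n$.
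\end{Definition}

The number of factors needed to span $M_n$ has been studied since the work of Paz \cite{Paz}; see \cite{VGSA} for a recent linear bound for arbitrary generating sets. Transitive factors were considered by Davidson, Marcoux and Radjavi \cite{DMR}. They show that $n$ factors always suffice and that two do not, and they ask how many are needed for the powers of one transitive space. The first problem we consider is the growth of $\kappa(n)$, where the factors may differ.

The second problem concerns quantum channels. The minimum output rank $r(\Phi)$ of a channel $\Phi$ is the least rank of an output state, and its logarithm is the minimum output R\'enyi entropy of order $p=0$. Additivity of the minimum output entropy fails for $p>1$ by Hayden and Winter \cite{HW}, for $p=1$ by Hastings \cite{Has}, and for $p=0$ by Cubitt, Harrow, Leung, Montanaro and Winter \cite{CHLMW}. For $p>1$ the violation in \cite{HW} is essentially as large as possible. For $p=0$ the construction in \cite{CHLMW} gives $r(\Phi)=r(\Psi)=n$ and $r(\Phi\otimes\Psi)\le n^2-1$. This leaves open how small $r(\Phi\otimes\Psi)$ can be. We show that the answer is of order $n$.

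Several ingredients of the construction are known. Theta series with coefficients in a quantum torus appear in the work of Manin \cite{Man}. Geometrically, our functions are homomorphisms between twisted forms of Mukai's semi-homogeneous bundles \cite{Muk} on an abelian surface. The divisibility argument of Section \ref{sec:period} is an instance of the fact that the period of a Brauer class divides its index. Multiplying two theta functions translated in opposite directions is the device behind Lefschetz's embedding theorem \cite{BL}. The closest earlier use of such geometry that we know is by Rowen and Saltman \cite{RS}, who construct division algebras whose tensor product over an algebraically closed field has zero divisors. Our proofs use none of this theory directly.

The paper is organized as follows. Section \ref{sec:trans} recalls basic properties of transitive spaces. In Section \ref{sec:theta} we define spaces of matrix-valued theta functions and bound their dimensions. In Section \ref{sec:period} we prove that a holomorphic family of subspaces with certain symmetries is either zero or generically the whole of $\CC^n$. In Section \ref{sec:main} we construct transitive spaces with small products. Section \ref{sec:rank} treats the minimum output rank, and Section \ref{sec:compare} compares the results with earlier bounds and says what is not proved here. The main results are Theorems \ref{thm:main} and \ref{thm:rank}.

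\section{Transitive spaces}\label{sec:trans}

\begin{Lemma}\label{lem:trans}
A subspace $L\subseteq M_n$ is transitive if and only if for every nonzero row $\xi$ and every nonzero column $v$ there is $A\in L$ with $\xi Av\ne0$. In particular, if $L$ is transitive and $G$ is invertible, then $L^{\tr}$ and $LG$ are transitive.
\end{Lemma}

\begin{proof}
The subspace $Lv$ is proper if and only if some nonzero row annihilates it. The resulting condition is preserved by transposition and by the substitution $v\mapsto Gv$.
\end{proof}

More generally, for $1\le t\le n$ a space $L$ is {\em $t$-transitive} if any $t$ linearly independent vectors can be sent to any $t$ vectors by an element of $L$. Such a space has dimension at least $tn$, and the only $n$-transitive space is $M_n$. The following result is used only for comparison.

\begin{Proposition}[\cite{DMR}]\label{prop:DMR}
If $L\subseteq M_n$ is $s$-transitive and $L'\subseteq M_n$ is $t$-transitive, then $LL'$ is $\min\{s+t,n\}$-transitive. In particular, $\kappa(n)\le n$.
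\end{Proposition}

\section{Matrix-valued theta functions}\label{sec:theta}

Fix $n\ge2$. Put $e(x)=\exp(2\pi i x)$ and $\zeta=e(1/n)$. Index the standard basis $\varepsilon_u$ of $\CC^n$ by $u\in\ZZ/n\ZZ$, and define unitary matrices $X$ and $Z$ by $X\varepsilon_u=\varepsilon_{u+1}$ and $Z\varepsilon_u=\zeta^u\varepsilon_u$. Then
\begin{equation}\label{eq:weyl}
X^n=Z^n=I,\qquad Z^aX^b=\zeta^{ab}X^bZ^a\quad(a,b\in\ZZ),
\end{equation}
and the matrices $Z^aX^b$ with $0\le a,b<n$ form a basis of $M_n$.

Let
$$\Omega=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix},\qquad \alpha=i\sqrt2,\quad \beta=i\sqrt3,\quad \gamma=i.$$
We need only two properties of $\Omega$. Its imaginary part is positive definite, and
\begin{equation}\label{eq:generic}
1,\ \alpha,\ \beta,\ \gamma,\ \alpha\beta-\gamma^2\quad\text{are linearly independent over }\QQ.
\end{equation}
The latter holds because $\alpha\beta-\gamma^2=1-\sqrt6$. Write $e_1,e_2$ for the standard basis of $\CC^2$, and put $\omega_1=\Omega e_1=(\alpha,\gamma)$ and $\omega_2=\Omega e_2=(\gamma,\beta)$.

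\begin{Definition}
For $j\in\ZZ$ and $k\ge1$, let $\T_{j,k}$ be the space of holomorphic functions $F\colon\CC^2\to M_n$ such that, for all $z=(z_1,z_2)$,
\begin{align}
F(z+e_1/n)&=X^{-1}F(z)X,\label{eq:T1}\\
F(z+e_2/n)&=ZF(z)Z^{-1},\label{eq:T2}\\
F(z+\omega_1)&=e\bigl(-k(z_1+\alpha/2)\bigr)\,Z^{-(j+k)}F(z)Z^{j},\label{eq:T3}\\
F(z+n\omega_2)&=e\bigl(-k(nz_2+n^2\beta/2)\bigr)\,F(z).\label{eq:T4}
\end{align}
\end{Definition}

\begin{Lemma}\label{lem:dim}
$\dim\T_{j,k}\le k^2n$.
\end{Lemma}

\begin{proof}
Let $F\in\T_{j,k}$. By \eqref{eq:T1} and \eqref{eq:T2}, $F$ is $\ZZ^2$-periodic, so it has a Fourier expansion $F(z)=\sum_{m\in\ZZ^2}C_m\,e(m\cdot z)$. The same two equations give
$$X^{-1}C_mX=\zeta^{m_1}C_m,\qquad ZC_mZ^{-1}=\zeta^{m_2}C_m.$$
By \eqref{eq:weyl}, the basis element $Z^aX^b$ is an eigenvector of these two conjugations with eigenvalues $\zeta^a$ and $\zeta^b$. Hence $C_m=c(m)Z^{m_1}X^{m_2}$ with $c(m)\in\CC$.

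Comparing Fourier coefficients in \eqref{eq:T3} and \eqref{eq:T4}, we obtain
\begin{align*}
c(m)\,e(m\cdot\omega_1)&=e(-k\alpha/2)\,\zeta^{-jm_2}\,c(m+ke_1),\\
c(m)\,e(nm\cdot\omega_2)&=e(-kn^2\beta/2)\,c(m+kne_2).
\end{align*}
All the multipliers are nonzero. Therefore $F$ is determined by the $k^2n$ numbers $c(m)$ with $0\le m_1<k$ and $0\le m_2<kn$.
\end{proof}

\begin{Lemma}\label{lem:prod}
a) If $F\in\T_{j,k}$ and $F'\in\T_{j+k,l}$, then the pointwise product $F'F$ belongs to $\T_{j,k+l}$.

b) If $F\in\T_{j,1}$, $F'\in\T_{j+1,1}$ and $y\in\CC^2$, then the function $z\mapsto F'(z-y)F(z+y)$ belongs to $\T_{j,2}$.
\end{Lemma}

\begin{proof}
Conditions \eqref{eq:T1} and \eqref{eq:T2} are preserved by products and by translations. In \eqref{eq:T3} and \eqref{eq:T4} the scalar factors multiply, and in \eqref{eq:T3} the inner powers of $Z$ cancel. This proves a). In b) the translations contribute the extra factors $e(y_1)e(-y_1)=1$ in \eqref{eq:T3} and $e(ny_2)e(-ny_2)=1$ in \eqref{eq:T4}.
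\end{proof}

We now write down elements of $\T_{j,1}$. Put $Q(m)=\frac12m^{\tr}\Omega m$. For $j\in\ZZ$ and $r\in\ZZ/n\ZZ$, define
\begin{equation}\label{eq:theta}
\theta_{j,r}(z)=\sum_{\substack{m\in\ZZ^2\\ m_2\equiv r\ (\mathrm{mod}\ n)}}\zeta^{jm_1m_2}\,e\bigl(Q(m)+m\cdot z\bigr)\,Z^{m_1}X^{m_2}.
\end{equation}
The series converges absolutely and locally uniformly, since $\operatorname{Im}\Omega$ is positive definite. Also put
\begin{equation}\label{eq:mu}
\mu_1=e_1,\qquad \mu_2=\frac{e_2}{n},\qquad \mu_3=\omega_1,\qquad \mu_4=\omega_2+\frac{j+1}{n}\,e_1.
\end{equation}
These four vectors form a basis of $\CC^2$ over $\RR$.

\begin{Lemma}\label{lem:theta}
The function $\theta_{j,r}$ belongs to $\T_{j,1}$ and satisfies
\begin{align}
\theta_{j,r}(z+\mu_1)&=\theta_{j,r}(z),\label{eq:m1}\\
\theta_{j,r}(z+\mu_2)&=\zeta^{r}\,\theta_{j,r}(z),\label{eq:m2}\\
\theta_{j,r}(z+\mu_3)&=e(-z_1-\alpha/2)\,\zeta^{-jr}\,Z^{-1}\theta_{j,r}(z),\label{eq:m3}\\
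\theta_{j,r}(z+\mu_4)&=e(-z_2-\beta/2)\,X^{-1}\theta_{j,r+1}(z).\label{eq:m4}
\end{align}
\end{Lemma}

\begin{proof}
Equations \eqref{eq:T1}, \eqref{eq:T2}, \eqref{eq:m1} and \eqref{eq:m2} hold term by term. For the others we use the identity
$$Q(m)+m\cdot(z+\Omega b)=Q(m')+m'\cdot z-Q(b)-b\cdot z,\qquad m'=m+b,\quad b\in\ZZ^2.$$

Take $b=e_1$. Then
$$\zeta^{jm_1m_2}Z^{m_1}X^{m_2}=\zeta^{-jr}Z^{-1}\cdot\zeta^{jm_1'm_2'}Z^{m_1'}X^{m_2'},$$
which gives \eqref{eq:m3}. By \eqref{eq:weyl} we have $\zeta^{-jr}\theta_{j,r}=Z^{-j}\theta_{j,r}Z^j$, so \eqref{eq:m3} implies \eqref{eq:T3} with $k=1$.

Take $b=ne_2$. The factor $\zeta^{jm_1m_2}Z^{m_1}X^{m_2}$ is unchanged when $m$ is replaced by $m'$, which gives \eqref{eq:T4} with $k=1$.

Finally, take $b=e_2$. The additional translation by $(j+1)e_1/n$ multiplies the term with index $m$ by $\zeta^{(j+1)m_1}$. Since $Z^{m_1}X^{-1}=\zeta^{-m_1}X^{-1}Z^{m_1}$, we have
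$$\zeta^{(j+1)m_1}\zeta^{jm_1m_2}Z^{m_1}X^{m_2}=X^{-1}\cdot\zeta^{jm_1'm_2'}Z^{m_1'}X^{m_2'}.$$
As $m_2'\equiv r+1\pmod n$, this gives \eqref{eq:m4}.
\end{proof}

\section{A period relation and equivariant families of subspaces}\label{sec:period}

The next lemma is a form of the classical Riemann relation for factors of automorphy (see \cite{BL}). We include a proof.

\begin{Lemma}\label{lem:riemann}
Let $\mu_1,\dots,\mu_4$ be a basis of $\CC^2$ over $\RR$, and put $p_{ab}=\det(\mu_a,\mu_b)$. Let $f_1,\dots,f_4$ be holomorphic functions on $\CC^2$ such that each of the functions
\begin{equation}\label{eq:E}
E_{ab}=f_a(z+\mu_b)-f_a(z)-f_b(z+\mu_a)+f_b(z)
\end{equation}
is constant. Then
\begin{equation}\label{eq:riemann}
E_{12}p_{34}-E_{13}p_{24}+E_{14}p_{23}+E_{23}p_{14}-E_{24}p_{13}+E_{34}p_{12}=0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the lattice generated by the $\mu_a$, and let $t_1,\dots,t_4$ be the real coordinates defined by $z=\sum t_a\mu_a$. Put
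$$g_a=f_a-\tfrac12\sum_bE_{ab}t_b.$$
Since $E_{ba}=-E_{ab}$, we have $g_a(z+\mu_b)+g_b(z)=g_b(z+\mu_a)+g_a(z)$. Thus the four bijections $(z,s)\mapsto(z+\mu_a,\,s+g_a(z))$ of $\CC^2\times\CC$ commute. They define an action $(z,s)\mapsto(z+\mu,\,s+g_\mu(z))$ of $\Gamma$, where the functions $g_\mu$ are smooth, $g_{\mu_a}=g_a$, and
$$g_{\mu+\nu}(z)=g_\mu(z+\nu)+g_\nu(z).$$
Choose a smooth compactly supported function $\chi$ with $\sum_{\mu\in\Gamma}\chi(z+\mu)=1$, and put
$$\varphi(z)=-\sum_{\mu\in\Gamma}\chi(z+\mu)g_\mu(z).$$
Then $\varphi(z+\nu)=\varphi(z)+g_\nu(z)$ for all $\nu\in\Gamma$.

Consider the $1$-form
$$\eta=d\varphi+\tfrac12\sum_{a,b}E_{ab}\,t_a\,dt_b.$$
Translation by $\mu_a$ adds $dg_a+\frac12\sum_bE_{ab}\,dt_b=df_a$ to $\eta$. As $f_a$ is holomorphic, $df_a\wedge dz_1\wedge dz_2=0$. Hence the $3$-form $\eta\wedge dz_1\wedge dz_2$ descends to the torus $\CC^2/\Gamma$. Its differential is
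$$\Bigl(\sum_{a<b}E_{ab}\,dt_a\wedge dt_b\Bigr)\wedge\Bigl(\sum_{a<b}p_{ab}\,dt_a\wedge dt_b\Bigr),$$
which is the left side of \eqref{eq:riemann} times $dt_1\wedge dt_2\wedge dt_3\wedge dt_4$. By Stokes' theorem, the integral of this differential over the torus is zero.
\end{proof}

We also use two standard facts of complex analysis (see \cite{Hor}). First, a nonzero holomorphic map $w_0\colon\CC^2\to\CC^N$ can be written as $w_0=hw$, where $h$ is an entire function and $w$ is a holomorphic map with a discrete zero set. This follows by solving the second Cousin problem for the greatest common divisor of the coordinates of $w_0$. Second, a function holomorphic outside a discrete subset of $\CC^2$ extends to an entire function (Hartogs' theorem).

\begin{Theorem}\label{thm:family}
Let $j\in\ZZ$, let $\mu_1,\dots,\mu_4$ be given by \eqref{eq:mu}, and put
$$P_1=P_2=I,\qquad P_3=Z^{-1},\qquad P_4=X^{-1}.$$
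Let $s_1,\dots,s_N\colon\CC^2\to\CC^n$ be holomorphic maps, not all zero, and let $R(z)$ be the span of $s_1(z),\dots,s_N(z)$. Suppose that $R(z+\mu_a)=P_aR(z)$ for all $z$ and $a$. Then $R(z)=\CC^n$ for all $z$ in a dense open subset of $\CC^2$.
\end{Theorem}

\begin{proof}
Let $d=\max_z\dim R(z)$, so that $1\le d\le n$. After renumbering, the map $w_0=s_1\wedge\dots\wedge s_d$ with values in $\bigwedge^d\CC^n$ is not identically zero. It is nonzero on a dense open set, so it is enough to show that $n$ divides $d$.

Write $w_0=hw$, where $w$ has a discrete zero set. Wherever $w_0(z)\ne0$, the vector $w(z)$ spans the line $\bigwedge^dR(z)$. Let $\widetilde P_a=\bigwedge^dP_a$. By the hypothesis, $w(z+\mu_a)$ and $\widetilde P_aw(z)$ are linearly dependent on a dense set, and hence everywhere. Outside a discrete set both vectors are nonzero, and their ratio is a holomorphic function without zeros. This ratio and its reciprocal extend to entire functions. Since $\CC^2$ is simply connected, there are entire functions $f_a$ with
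$$w(z+\mu_a)=e(f_a(z))\,\widetilde P_a\,w(z).$$

Define $E_{ab}$ by \eqref{eq:E}. Computing $w(z+\mu_a+\mu_b)$ in two ways, we get
$$e(E_{ab})\,\widetilde P_a\widetilde P_b\,w(z)=\widetilde P_b\widetilde P_a\,w(z).$$
The matrices $P_a$ and $P_b$ commute unless $\{a,b\}=\{3,4\}$. By \eqref{eq:weyl}, $P_3P_4=\zeta P_4P_3$, so $\widetilde P_3\widetilde P_4=\zeta^d\widetilde P_4\widetilde P_3$. By continuity, all the $E_{ab}$ are constant, and
\begin{equation}\label{eq:integral}
E_{34}\in-\frac dn+\ZZ,\qquad E_{ab}\in\ZZ\quad\text{for }\{a,b\}\ne\{3,4\}.
\end{equation}

Put $q=(j+1)/n$. Then $\mu_1=(1,0)$, $\mu_2=(0,1/n)$, $\mu_3=(\alpha,\gamma)$ and $\mu_4=(\gamma+q,\beta)$. Lemma \ref{lem:riemann} gives
$$E_{12}(\alpha\beta-\gamma^2-q\gamma)+\frac{E_{13}}{n}(\gamma+q)-\frac{E_{14}}{n}\alpha+E_{23}\beta-E_{24}\gamma+\frac{E_{34}}{n}=0.$$
All the $E_{ab}$ are rational, so by \eqref{eq:generic} we may compare coefficients. The coefficient of $\alpha\beta-\gamma^2$ gives $E_{12}=0$. The coefficient of $\gamma$ then gives $E_{13}=nE_{24}$, and the constant term gives
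$$E_{34}=-qE_{13}=-(j+1)E_{24}.$$
Thus $E_{34}$ is an integer. By \eqref{eq:integral}, $n$ divides $d$.
\end{proof}

\begin{Corollary}\label{cor:full}
Let $j\in\ZZ$ and let $v\in\CC^n$ be nonzero. For all $y$ in a dense open subset of $\CC^2$, the vectors $\theta_{j,r}(y)v$ with $r\in\ZZ/n\ZZ$ span $\CC^n$.
\end{Corollary}

\begin{proof}
The Fourier coefficient of $\theta_{j,0}$ at $m=0$ is $I$, so $\theta_{j,0}(z)v$ is not identically zero. By \eqref{eq:m1}--\eqref{eq:m4}, the span $R(z)$ of the vectors $\theta_{j,r}(z)v$ satisfies $R(z+\mu_a)=P_aR(z)$. Now apply Theorem \ref{thm:family}.
\end{proof}

\section{Transitive spaces with small products}\label{sec:main}

For $s\ge1$, put
$$L_s=\{F(0)\mid F\in\T_{2s-2,\,2}\}\subseteq M_n.$$

\begin{Theorem}\label{thm:main}
For every $n\ge2$, the spaces $L_1,L_2,\ldots\subseteq M_n$ are transitive, and for all $s,k\ge1$,
$$\dim\bigl(L_{s+k-1}\cdots L_{s+1}L_s\bigr)\le4k^2n.$$
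\end{Theorem}

\begin{proof}
{\em The bound on the dimension.} Put $j=2s-2$. By Lemma \ref{lem:prod} a), the product $L_{s+k-1}\cdots L_s$ is contained in $\{F(0)\mid F\in\T_{j,2k}\}$. By Lemma \ref{lem:dim}, this space has dimension at most $(2k)^2n$.

{\em Transitivity.} Let $\xi$ be a nonzero row and $v$ a nonzero column. The Fourier coefficient of $\theta_{j+1,0}$ at $m=0$ is $I$, so the row $\xi\,\theta_{j+1,0}(-y)$ is nonzero for all $y$ in a dense open set. By Corollary \ref{cor:full}, we can choose $y$ in this set so that the vectors $\theta_{j,r}(y)v$ span $\CC^n$. Then for some $r$,
$$\xi\,\theta_{j+1,0}(-y)\,\theta_{j,r}(y)\,v\ne0.$$
By Lemma \ref{lem:theta} and Lemma \ref{lem:prod} b), the function
$$F(z)=\theta_{j+1,0}(z-y)\,\theta_{j,r}(z+y)$$
belongs to $\T_{j,2}$. Thus $F(0)\in L_s$ and $\xi F(0)v\ne0$. By Lemma \ref{lem:trans}, $L_s$ is transitive.
\end{proof}

\begin{Corollary}\label{cor:kappa}
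For every $n\ge2$ we have $\kappa(n)\ge\sqrt n/2$. Moreover, the product $L_k\cdots L_1$ is not $t$-transitive for any $t$ with $4k^2<t\le n$.
\end{Corollary}

\begin{proof}
If $k<\sqrt n/2$, then $4k^2n<n^2$, so $L_k\cdots L_1\ne M_n$. A $t$-transitive space has dimension at least $tn$, which gives the second assertion.
\end{proof}

\begin{Example}
For $n=37$ we have $\dim(L_3L_2L_1)\le1332<1369=37^2$. Thus three transitive factors need not span $M_{37}$. For $n=10^4$, a product of $49$ transitive spaces can still be proper.
\end{Example}

\section{The minimum output rank}\label{sec:rank}

A {\em channel} is a map of the form $\Phi(\rho)=\sum_aA_a\rho A_a^*$, where the $A_a$ are possibly rectangular matrices with $\sum_aA_a^*A_a=I$. Its {\em Kraus space} $K_\Phi$ is the span of the $A_a$. The range of $\Phi(vv^*)$ is $K_\Phi v$, and the least output rank is attained at an input of rank one. Hence
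$$r(\Phi)=\min_{v\ne0}\dim K_\Phi v.$$
Identify vectors in a tensor product with matrices $T$, so that $A\otimes B$ acts by $T\mapsto ATB^{\tr}$. Then
\begin{equation}\label{eq:tensor}
r(\Phi\otimes\Psi)=\min_{T\ne0}\dim\bigl(K_\Phi\,T\,K_\Psi^{\tr}\bigr).
\end{equation}

\begin{Theorem}\label{thm:rank}
Let $n\ge2$. Any two channels with $r(\Phi)=r(\Psi)=n$ satisfy $r(\Phi\otimes\Psi)\ge n$. There are channels $\Phi,\Psi\colon M_n\to M_n$, each with at most $4n$ Kraus operators, such that
$$r(\Phi)=r(\Psi)=n,\qquad r(\Phi\otimes\Psi)\le16n.$$
\end{Theorem}

\begin{proof}
{\em The lower bound.} Let $T\ne0$. The elements of $K_\Psi$ have no common nonzero null vector, so there are $B\in K_\Psi$ and a vector $x$ with $v=TB^{\tr}x\ne0$. The image of $K_\Phi TK_\Psi^{\tr}$ under $C\mapsto Cx$ contains $K_\Phi v$, which has dimension at least $n$. Now apply \eqref{eq:tensor}.

{\em The construction.} Let $A_a$ be a basis of $L_2$ and $B_b$ a basis of $L_1^{\tr}$. Each basis has at most $4n$ elements, by Theorem \ref{thm:main} with $k=1$. Both spaces are transitive, so $\sum_aA_a^*A_a$ and $\sum_bB_b^*B_b$ are positive definite. Let $G$ and $H$ be their inverse square roots. The families $A_aG$ and $B_bH$ define channels $\Phi$ and $\Psi$ with
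$$K_\Phi=L_2G,\qquad K_\Psi=L_1^{\tr}H.$$
These spaces are transitive by Lemma \ref{lem:trans}, so $r(\Phi)=r(\Psi)=n$. For $T=G^{-1}(H^{\tr})^{-1}$ we have $K_\Phi TK_\Psi^{\tr}=L_2L_1$. By Theorem \ref{thm:main}, this space has dimension at most $16n$.
\end{proof}

\begin{Corollary}
For every $n\ge2$ there is a channel $\Lambda\colon M_{2n}\to M_n$ with $r(\Lambda)=n$ and $r(\Lambda\otimes\Lambda)\le16n$.
\end{Corollary}

\begin{proof}
Take the Kraus operators $(A_aG\ \ 0)$ and $(0\ \ B_bH)$ on $\CC^n\oplus\CC^n$. A nonzero input vector has a nonzero component in one of the two summands, so $r(\Lambda)=n$. The restriction of $\Lambda\otimes\Lambda$ to the tensor product of the first summand with the second is $\Phi\otimes\Psi$.
\end{proof}

\begin{Remark}
The violation persists for small positive orders. For $0<p<1$, let $H_p(\sigma)=(1-p)^{-1}\log\operatorname{tr}\sigma^p$, and let $H_p^{\min}$ denote its minimum over the output states of a channel. By compactness, all eigenvalues of all output states of the channels in Theorem \ref{thm:rank} are at least some $\delta>0$. Hence $H_p^{\min}(\Phi)$ and $H_p^{\min}(\Psi)$ tend to $\log n$ as $p\to0$. On the other hand, $H_p^{\min}(\Phi\otimes\Psi)\le\log n+\log16$ for all such $p$.
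\end{Remark}

\section{Comparison with other bounds}\label{sec:compare}

Theorem \ref{thm:rank} lowers the value $n^2-1$ of \cite{CHLMW} to $16n$. By the first assertion of the theorem, only the constant can be improved. In entropic terms, the largest possible violation of additivity at $p=0$, for channels with $n$-dimensional output, is $\log n-O(1)$. Indeed, for such channels the argument for the lower bound gives
$$r(\Phi\otimes\Psi)\ge r(\Phi)\ge r(\Phi)r(\Psi)/n.$$

For products of $k$ transitive spaces, Proposition \ref{prop:DMR} shows that the degree of transitivity is at least $\min\{k,n\}$. Corollary \ref{cor:kappa} shows that it can be at most $4k^2$, however large $n$ is. For the number of factors, the two results give
$$\frac{\sqrt n}{2}\le\kappa(n)\le n.$$
The lower bound that follows from the examples in \cite{DMR} is a constant.

Two questions are not decided by this paper. We do not prove an upper bound for $\kappa(n)$ that matches Corollary \ref{cor:kappa}. Also, the spaces $L_s$ depend on $s$, so Theorem \ref{thm:main} gives no lower bound for the powers of a single transitive space, which is the form in which the question is asked in \cite{DMR}.

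\end{document}
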